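\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\enu}{\Upsilon(N)}
\newcommand{\chain}{\mathcal{C}}
\newcommand{\tight}{\mathcal{T}}
\newcommand{\nor}{\mathsf{N}}
\newcommand{\fan}{\mathcal{N}}
\newcommand{\face}{\mathsf{F}}
\newcommand{\supmo}{\lozenge(N)}
\newcommand{\EnPart}{\mathbf{\Upsilon}}
\newcommand{\FanPos}{\mathfrak{F}}
\newcommand{\TiStr}{\mathbb{T}}
\newcommand{\InStr}{\mathcal{I}}
\DeclareMathOperator{\ext}{ext}
\newcommand{\step}[2]{\smallskip\noindent\textbf{(#1)$\,\Rightarrow\,$(#2).}}

\title{On a short proof of the combinatorial descriptions\\
of faces of the supermodular cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

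\begin{document}
\maketitle

\begin{abstract}
Studen\'y proved that inclusion between non-empty faces of the cone of supermodular games can be expressed in eight further ways. These involve, among other objects, {\em normal fans\/} of cores, {\em core structures}, {\em rank tests}, {\em fans of posets}, {\em subgraphs\/} of the permutohedral graph, and {\em conditional independence structures}. We give a short, self-contained proof of the full theorem. It rests on one classical fact, which we prove: a point of the core maximizes a linear function iff all level sets of the function are tight at that point. We order the implications so that each object is read off directly from the preceding one. The geodesic convexity theorem, the four auxiliary lattices, and the decomposition of normal cones into Weyl chambers used in the original proof are then unnecessary.
\end{abstract}

\section{Introduction: motivation and earlier work}

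Several fields attach a finite object to a supermodular game over a finite set $N$.
\begin{itemize}
\item In {\em polyhedral geometry\/} it is the normal fan of the core, or the corresponding {\em fan of posets\/} \cite{PRW08}.
\item In {\em game theory\/} it is the {\em core structure\/} \cite{KVV10,SK16}, which lists the coalitions that are tight at each vertex of the core.
\item In {\em statistics\/} it is a {\em rank test\/} \cite{MPSSW09} or a {\em structural semi-graphoid\/} \cite{Stu05}. Both can be drawn as subgraphs of the permutohedral graph.
\end{itemize}
Studen\'y \cite[Theorem~17 and Corollary~18]{Stu24} showed that each of these objects encodes exactly the face of the supermodular cone generated by the game, and that its natural order encodes inclusion of faces. The statements are repeated below as Theorem~\ref{thm.main} and Corollary~\ref{cor.main}.

Parts of this picture are older. Morton et al.\ \cite{MPSSW09} related faces of the submodular cone to rank tests, semi-graphoids, and Minkowski summands of the permutohedron; their passage from semi-graphoids to rank tests uses Tits' solution of the word problem for Coxeter groups. Mohammadi et al.\ \cite[Lemma~2.3]{MUWY18} matched independence statements with the walls missing from the normal fan. The anti-isomorphism between faces and structural independence models is treated in \cite{SK16}, and faces are viewed as deformation cones in, for example, \cite{LPP25}. The only proof of the whole equivalence that we know is the one in \cite{Stu24}. It draws on fifteen auxiliary statements.
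\smallskip

Much of that preparation serves to {\em assemble\/} a large object from small pieces: a normal cone from Weyl chambers, a tightness class from maximal chains, and a block of a rank test from edges of a graph. Our observation is that no such assembly is needed if the objects are visited in the order
$$
\mbox{normal cone}\ \to\ \mbox{tight sets}\ \to\ \mbox{block}\ \to\ \mbox{poset}\ \to\ \mbox{edges}\ \to\ \mbox{independences}.
$$
Each arrow is a membership test or an intersection, so it converts an inclusion into an inclusion at once. From the independences one returns to the normal cones by a perturbation and a Minkowski sum.
\smallskip

What is new here is this route; the tools are classical. Lemma~\ref{lem.level} is the optimality criterion behind the greedy algorithm of Edmonds \cite{Edm70}; see also \cite[\S\,3]{Fuj91}. Corollary~\ref{cor.level}(a),(c) goes back to \cite{Edm70} and Shapley \cite{Sha71}. Lemma~\ref{lem.poset} is due in substance to Bixby, Cunningham and Topkis \cite{BCT85}, and its proof is the down-set argument of Birkhoff \cite{Bir37}. The steps that link conditions (i), (ii), (iii), (iv) and (vii) of the theorem are standard and close to those in \cite{Stu24}. All of this is proved below. We take for granted only the textbook facts in Appendix~\ref{sec.app}.

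\section{Preliminaries: enumerations and games}

Our notation mostly follows \cite{Stu24}. The set $N$ has $n\geq 1$ elements. Juxtaposition denotes union, and an element is identified with its singleton. For $S\subseteq N$ and $z\in\R^N$, we write $\chi_S$ for the incidence vector of $S$ and put $z(S):=\sum_{u\in S}z_u$. The {\em level sets\/} of $x\in\R^N$ are the sets $\{u\in N: x_u\leq t\}$, $t\in\R$.

\subsection{Enumerations and the permutohedral graph}

Let $\enu$ be the set of {\em enumerations\/} of $N$, that is, bijections $\eps:\{1,\dots,n\}\to N$. An enumeration has a total order and a maximal chain,
\begin{align*}
T_\eps&:=\{(u,v)\in N\times N:\ \eps^{-1}(u)\leq\eps^{-1}(v)\},\\
\chain_\eps&:=\{\,\{\eps(1),\dots,\eps(i)\}:\ 0\leq i\leq n\,\}.
\end{align*}
A non-empty set $B\subseteq\enu$ has the poset $B^{\rhd}:=\bigcap_{\sigma\in B}T_\sigma$.

An {\em elementary triplet\/} $(a,b|K)$ consists of distinct $a,b\in N$ and a set $K\subseteq N\setminus ab$. The {\em permutohedral graph\/} on $\enu$ joins two enumerations if they differ by a swap of two consecutive entries $a,b$. We label this edge by $(a,b|K)$, and equally by $(b,a|K)$, where $K$ is the set of entries before the swapped pair. Every elementary triplet labels some edge: list $K$, then $a$ and $b$, then the rest.

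\subsection{Games and their marginal vectors}

A {\em game\/} is a real function $w$ on the subsets of $N$ with $w(\emptyset)=0$. Put
$$
\Delta w(a,b|K):=w(abK)+w(K)-w(aK)-w(bK),
$$
and let $\supmo$ be the cone of games with $\Delta w(a,b|K)\geq 0$ for all elementary triplets. It is well known that these are the supermodular games; see the note after Lemma~\ref{lem.level}. The {\em core\/} of $w$ is
$$
C(w):=\{z\in\R^N:\ z(N)=w(N),\ \ z(S)\geq w(S)\ \mbox{ for all } S\subseteq N\}.
$$
It is bounded, because $w(u)\leq z_u\leq w(N)-w(N\setminus u)$ on it. The {\em tightness class\/} of $z\in\R^N$ is $\tight^w_z:=\{S\subseteq N: z(S)=w(S)\}$.

The {\em marginal vector\/} $\varphi^w(\eps)$ has the components $w(aP_a)-w(P_a)$, $a\in N$, where $P_a$ is the set of entries strictly before $a$ in $\eps$. It depends linearly on $w$. By telescoping, it is the unique vector that is tight on the chain of $\eps$:
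\begin{equation}\label{eq.chain}
\varphi^w(\eps)=z\quad\Longleftrightarrow\quad\chain_\eps\subseteq\tight^w_z .
\end{equation}

Let $\eps,\eta$ span an edge labeled $(a,b|K)$, with $a$ before $b$ in $\eps$, and put $y:=\varphi^w(\eps)$. The only member of $\chain_\eta$ outside $\chain_\eps$ is $bK$, and $y(bK)-w(bK)=\Delta w(a,b|K)$. Hence \eqref{eq.chain} gives
\begin{equation}\label{eq.edge}
\varphi^w(\eps)=\varphi^w(\eta)\quad\Longleftrightarrow\quad\Delta w(a,b|K)=0 .
\end{equation}

\section{Supermodularity and normal cones}

For $z\in C(w)$, let $\nor^w(z)$ be the outer normal cone of $C(w)$ at $z$. It consists of those $x\in\R^N$ for which $z$ maximizes $\langle x,\cdot\rangle$ over $C(w)$.

\subsection{The level-set criterion}

\begin{lemma}\label{lem.level}
Let $w\in\supmo$. Then $C(w)$ contains all marginal vectors of $w$. For $z\in C(w)$ and $x\in\R^N$,
$$
x\in\nor^w(z)\quad\Longleftrightarrow\quad\mbox{every level set of $x$ belongs to $\tight^w_z$.}
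$$
\end{lemma}

\begin{proof}
The inequality $\Delta w(a,b|K)\geq0$ says that the increment $w(aK)-w(K)$ does not decrease when $b$ is added to $K$. The increment is therefore monotone in $K\subseteq N\setminus a$. For $y=\varphi^w(\eps)$ and $S\subseteq N$ this gives
$$
y(S)=\sum_{a\in S}\bigl[w(aP_a)-w(P_a)\bigr]
\geq\sum_{a\in S}\bigl[w(a(P_a\cap S))-w(P_a\cap S)\bigr]=w(S),
$$
with equality for $S=N$. Thus $y\in C(w)$.

Given $x$, choose $\eps$ with $x_{\eps(1)}\leq\dots\leq x_{\eps(n)}$. Put $y:=\varphi^w(\eps)$ and $D_i:=\{\eps(1),\dots,\eps(i)\}$. For every $z\in C(w)$, summation by parts yields
\begin{equation}\label{eq.parts}
\langle x,y-z\rangle=\sum_{i=1}^{n-1}\bigl(x_{\eps(i+1)}-x_{\eps(i)}\bigr)\bigl(z(D_i)-w(D_i)\bigr),
\end{equation}
since $y(D_i)=w(D_i)$ and $y(N)=z(N)$. All factors on the right are non-negative. So $y$ is a maximizer, and $z$ is one iff $D_i\in\tight^w_z$ whenever $x_{\eps(i)}<x_{\eps(i+1)}$. These $D_i$ are the level sets of $x$ other than $\emptyset$ and $N$, which are always tight.
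\end{proof}

Note that the first claim also shows that every $w\in\supmo$ is supermodular. Given $D,E\subseteq N$, take $y=\varphi^w(\eps)$ with $D\cap E,\,D\cup E\in\chain_\eps$. Then $w(D\cup E)+w(D\cap E)=y(D)+y(E)\geq w(D)+w(E)$. Conversely, the inequalities defining $\supmo$ are instances of supermodularity.

\begin{corol}\label{cor.level}
Let $w\in\supmo$ and $z\in C(w)$.
\begin{itemize}
\item[\rm(a)] The vertices of $C(w)$ are exactly the marginal vectors of $w$.
\item[\rm(b)] A set $S\subseteq N$ belongs to $\tight^w_z$ iff $-\chi_S\in\nor^w(z)$.
\item[\rm(c)] The class $\tight^w_z$ is closed under intersection and union.
\end{itemize}
\end{corol}

\begin{proof}
(a) If $x$ increases strictly along $\eps$, its level sets form $\chain_\eps$. By the lemma and \eqref{eq.chain}, $\varphi^w(\eps)$ is the only maximizer of $\langle x,\cdot\rangle$, so it is a vertex. Conversely, a vertex is the only maximizer of some linear function, and by \eqref{eq.parts} one maximizer is a marginal vector.

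(b) The level sets of $-\chi_S$ are $\emptyset$, $S$ and $N$.

(c) If $D,E\in\tight^w_z$, then the convex cone $\nor^w(z)$ contains $-\chi_D-\chi_E$ by (b). Both $D\cap E$ and $D\cup E$ are level sets of this vector.
\end{proof}

\subsection{The poset of a vertex}

The {\em block\/} of a vertex $z$ of $C(w)$ is $B^w_z:=\{\eps\in\enu:\varphi^w(\eps)=z\}$. By Corollary~\ref{cor.level}(a), the blocks are non-empty and partition $\enu$.

\begin{lemma}\label{lem.poset}
Let $w\in\supmo$ and $z\in\ext C(w)$. If $(B^w_z)^{\rhd}\subseteq T_\eps$, then $\eps\in B^w_z$.
\end{lemma}

\begin{proof}
Every $D\in\chain_\eps$ can be written as
$$
D=\bigcup_{v\in D}\ \bigcap_{\sigma\in B^w_z}\{u\in N:(u,v)\in T_\sigma\}.
$$
Indeed, the intersection for $v$ contains $v$, and by assumption its elements come no later than $v$ in $\eps$. Each set in braces belongs to $\chain_\sigma\subseteq\tight^w_z$. So $D\in\tight^w_z$ by Corollary~\ref{cor.level}(c), and \eqref{eq.chain} applies.
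\end{proof}

\section{Main result}

A game $w\in\supmo$ generates a face $\face(w)$ of $\supmo$, the smallest face containing $w$. It also induces the following objects:
\begin{itemize}
\item the {\em normal fan\/} $\fan(w):=\{\nor^w(z): z\in C(w)\}$ of its core,
\item the {\em tightness structure\/} (core structure) $\TiStr(w):=\{\tight^w_z: z\in\ext C(w)\}$,
\item the {\em enumeration partition\/} (rank test) $\EnPart(w):=\{B^w_z: z\in\ext C(w)\}$,
\item the {\em fan of posets\/} $\FanPos(w):=\{B^{\rhd}: B\in\EnPart(w)\}$,
\item the {\em independence structure\/} $\InStr(w)$, consisting of the elementary triplets $(a,b|K)$ with $\Delta w(a,b|K)=0$,
\item the {\em permutohedral subgraph\/} $G(w)$, which has the node set $\enu$ and keeps the edges whose labels belong to $\InStr(w)$.
\end{itemize}
A collection of sets {\em refines\/} another one if each of its members is contained in a member of the other.

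\begin{example}
Take $N=\{a,b,c\}$ and $w(S)=\max(|S|-1,0)$, as in \cite[Example~2]{Stu24}. At the vertex $(z_a,z_b,z_c)=(1,1,0)$ the normal cone is given by $x_c\leq x_a$ and $x_c\leq x_b$. It contains $-\chi_S$ exactly for $S=\emptyset,c,ac,bc,N$. These sets carry two maximal chains, so the block consists of the lists $c,a,b$ and $c,b,a$. Its poset puts $c$ below $a$ and $b$. The two linear extensions of this poset span an edge, whose label $(a,b|c)$ belongs to $\InStr(w)$. The proof below follows the same sequence of steps.
\end{example}

\subsection{Inclusion of faces}

The conditions are numbered as in \cite[Theorem~17]{Stu24}.

\begin{thm}[Studen\'y]\label{thm.main}
For $m,r\in\supmo$, these conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $\face(m)\subseteq\face(r)$,
\item[\rm(ii)] $m=r$, or $r\in\,]m,q[$ for some $q\in\supmo$,
\item[\rm(iii)] $C(r)=(1-\alpha)\,C(m)\oplus\alpha\,C(q)$ for some $q\in\supmo$ and $\alpha\in(0,1)$,
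\item[\rm(iv)] $\fan(r)$ refines $\fan(m)$,
\item[\rm(v)] $\EnPart(r)$ refines $\EnPart(m)$,
\item[\rm(vi)] $\TiStr(r)$ refines $\TiStr(m)$,
\item[\rm(vii)] $\InStr(r)\subseteq\InStr(m)$,
\item[\rm(viii)] $G(r)$ is a subgraph of $G(m)$,
\item[\rm(ix)] every $R\in\FanPos(r)$ contains some $Q\in\FanPos(m)$.
\end{itemize}
\end{thm}

\begin{proof}
We prove (ii)$\Rightarrow$(i)$\Rightarrow$(vii)$\Rightarrow$(ii) and then
$$
\mbox{(ii)}\Rightarrow\mbox{(iii)}\Rightarrow\mbox{(iv)}\Rightarrow\mbox{(vi)}\Rightarrow\mbox{(v)}\Rightarrow\mbox{(ix)}\Rightarrow\mbox{(viii)}\Rightarrow\mbox{(vii)}.
$$
Condition (ii) says that $r=(1-\alpha)m+\alpha q$ for some $q\in\supmo$ and $\alpha\in(0,1)$; the choice $q=m$ covers the case $m=r$.

\step{ii}{i} By the definition of a face, every face containing $r$ contains $m$.

\step{i}{vii} If $\Delta r(a,b|K)=0$, then $\{w\in\supmo:\Delta w(a,b|K)=0\}$ is a face containing $r$. Hence it contains $\face(r)$, and so $m$.

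\step{vii}{ii} Put $q:=r+t(r-m)$ with $t>0$. On $\InStr(r)$ one has $\Delta q=0$. On the finitely many other triplets, $\Delta q>0$ if $t$ is small. Then $q\in\supmo$, and $\alpha=1/(1+t)$ works.

\step{ii}{iii} The inclusion $\supseteq$ follows by combining the constraints of the two cores. Conversely, each vertex of $C(r)$ has the form $\varphi^r(\eps)=(1-\alpha)\varphi^m(\eps)+\alpha\varphi^q(\eps)$ by Corollary~\ref{cor.level}(a). So it lies in the Minkowski sum, which is convex.

\step{iii}{iv} Write $y\in C(r)$ as $(1-\alpha)z+\alpha z'$ with $z\in C(m)$ and $z'\in C(q)$. If $y$ maximizes $\langle x,\cdot\rangle$ over $C(r)$, then $z$ maximizes it over $C(m)$, since replacing $z$ by a better point would improve $y$. Thus $\nor^r(y)\subseteq\nor^m(z)$.

\step{iv}{vi} Given a vertex $y=\varphi^r(\eps)$ of $C(r)$, choose $z\in C(m)$ with $\nor^r(y)\subseteq\nor^m(z)$. Corollary~\ref{cor.level}(b) gives $\tight^r_y\subseteq\tight^m_z$. In particular $\chain_\eps\subseteq\tight^m_z$, so $z=\varphi^m(\eps)$ is a vertex.

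\step{vi}{v} By \eqref{eq.chain}, $\tight^r_y\subseteq\tight^m_z$ implies $B^r_y\subseteq B^m_z$.

\step{v}{ix} The inclusion $B^r_y\subseteq B^m_z$ implies $(B^m_z)^{\rhd}\subseteq(B^r_y)^{\rhd}$.

\step{ix}{viii} Let $\eps,\eta$ span an edge of $G(r)$. By \eqref{eq.edge} they lie in one block $B^r_y$. Choose a vertex $z$ of $C(m)$ with $(B^m_z)^{\rhd}\subseteq(B^r_y)^{\rhd}\subseteq T_\eps\cap T_\eta$. Lemma~\ref{lem.poset} puts both $\eps$ and $\eta$ in $B^m_z$. By \eqref{eq.edge} they span an edge of $G(m)$.

\step{viii}{vii} Every elementary triplet labels an edge of the permutohedral graph.
\end{proof}

\subsection{Equality of faces}

We also recover \cite[Corollary~18]{Stu24}.

\begin{corol}\label{cor.main}
For $w\in\supmo$, each of $\InStr(w)$, $G(w)$, $\EnPart(w)$, $\FanPos(w)$, $\TiStr(w)$ and $\fan(w)$ determines the face $\face(w)$ and is determined by it.
\end{corol}

\begin{proof}
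If $m$ and $r$ share one of these objects, then Theorem~\ref{thm.main}, used in both directions, gives $\face(m)=\face(r)$.

Conversely, let $\face(m)=\face(r)$. Then $\InStr(m)=\InStr(r)$, and so $G(m)=G(r)$. The step (iv)$\Rightarrow$(vi), used in both directions, shows that
$$
\nor^r(\varphi^r(\eps))=\nor^m(\varphi^m(\eps))\qquad\mbox{for all }\eps\in\enu .
$$
By Corollary~\ref{cor.level}(b) the tightness structures agree. Hence so do the blocks, by \eqref{eq.chain}, and their posets. Finally, the points of $C(w)$ are the convex combinations $\sum_\eps\lambda_\eps\varphi^w(\eps)$. The normal cone at such a point is the intersection of the cones $\nor^w(\varphi^w(\eps))$ with $\lambda_\eps>0$. Thus $\fan(m)=\fan(r)$.
\end{proof}

\section{Conclusions: what the new route saves}

Three laborious implications of \cite{Stu24} do not occur in our proof.
\begin{itemize}
\item The implication (iv)$\Rightarrow$(v) relied on writing a normal cone as a union of Weyl chambers \cite[Lemmas~11, 12 and~14]{Stu24}. We only test the cone on the vectors $-\chi_S$, which gives (iv)$\Rightarrow$(vi).
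\item The implication (v)$\Rightarrow$(vi) relied on writing a tightness class as a union of maximal chains, through a correspondence between posets and finite topologies \cite[Lemmas~5, 6 and~9, Corollary~7]{Stu24}. We use the converse implication, which is immediate from \eqref{eq.chain}.
\item The implication (viii)$\Rightarrow$(v) relied on the connectedness of blocks, obtained from geodesic convexity \cite[Lemmas~1, 2, 10 and~16, Theorem~3]{Stu24}. We go from blocks to edges, so only one edge is examined at a time.
\end{itemize}
Lemma~\ref{lem.poset} is all that remains of the theory of posets. We also do not need to know that the inequalities defining $\supmo$ give its facets, and Shapley's description of the vertices is derived along the way. The auxiliary results of \cite{Stu24}, notably the characterization of geodetically convex sets of enumerations, have their own interest and are not reproved here.

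\appendix
\section{Concepts from polyhedral geometry}\label{sec.app}

The following material is standard; see \cite[Lectures~1 and~2]{Zie95}. For distinct points $p,q$, the open segment between them is denoted by $]p,q[$. A {\em face\/} of a polyhedron $\mathsf P$ is a convex subset $\face\subseteq\mathsf P$ that contains $p,q\in\mathsf P$ whenever it meets $]p,q[$. The set where a linear inequality valid on $\mathsf P$ holds with equality is a face. Intersections of faces are faces, so every point of $\mathsf P$ lies in a smallest face.

A {\em vertex\/} of $\mathsf P$ is a point that forms a face on its own. Equivalently, it is the only maximizer over $\mathsf P$ of some linear function. The set of vertices is denoted by $\ext\mathsf P$. A bounded polyhedron is the convex hull of its vertices. The {\em Minkowski sum\/} of two sets is $\mathsf P\oplus\mathsf Q:=\{p+q: p\in\mathsf P,\ q\in\mathsf Q\}$; it is convex if both sets are.

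\end{document}
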